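\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spontaneous non-Hermiticity in the (2+1)-dimensional Thirring model\\
beyond the Hartree-Fock approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using reflection positivity, we prove that the (2+1)-dimensional lattice Thirring model with one staggered
fermion becomes spontaneously non-Hermitian at finite coupling. No mean-field approximation or expansion is
made. For every coupling $U>74$ and every bare Haldane mass $|m_{0H}|\le1$ (in lattice units), the continuous
chiral symmetry is spontaneously broken, and an infinitesimal non-Hermitian source leaves a finite
non-Hermitian condensate. The resulting states have the same free energy and the same real spectrum as the
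Hermitian vacuum. A bare Dirac mass removes this condensate at every coupling. In addition, we find all
Lorentz-invariant solutions of the continuum Hartree-Fock equation, for any number of flavors and any Hermitian
bare mass matrix. It turns out that the non-Hermitian ground states proposed earlier for the massive model do
not satisfy this equation. Thus the effect is absent from the massive model in the Hartree-Fock approximation,
but present in the exact lattice theory.
\end{abstract}
\maketitle

\section{Introduction}

A Hermitian Hamiltonian has a real spectrum, but many non-Hermitian Hamiltonians have one too \cite{Bender}.
The standard fermionic example is the mass term $\overline\Psi(m+m_5\gamma^5)\Psi$ with real coefficients. At
$|m_5|<m$ a non-unitary chiral rotation turns it into an ordinary mass $\sqrt{m^2-m_5^2}$ \cite{BJR}.

Chernodub, Cortijo and Ruggieri proposed that such terms can arise spontaneously in a Hermitian theory
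\cite{CCR}. They studied the Nambu--Jona-Lasinio (NJL) model, and the (2+1)-dimensional (D) Gross-Neveu model
was treated in Ref.~\cite{KKZ}. Both papers connect the effect with a noncompact symmetry of the effective
potential, and both find it only at zero bare mass. Gubaeva, Khunjua, Klimenko and Zhokhov then considered the
(2+1)-D Thirring model in the Hartree-Fock (HF) approximation \cite{GKKZ}. They concluded that non-Hermitian
ground states with real spectrum exist in the massless model, survive a bare Haldane mass, and are destroyed by
a bare Dirac mass.

All these results are of mean-field type. In the Thirring model the HF approximation has no small parameter.
It predicts mass generation for any number $N$ of flavors, whereas simulations find it only for small $N$
\cite{Hands}. So it has remained unclear whether the effect belongs to the theory or to the approximation.

In the present paper we prove it in the standard staggered lattice formulation of the Thirring model
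\cite{DHM,CL}, which describes $N=2$ flavors. The main result is given by Eqs.~(\ref{main1}) and (\ref{main2}).
It covers both the massless model and the model with a bare Haldane mass. The latter case needs a new argument
even at the heuristic level: we also solve the HF equation for the most general complex mass matrix, and find
that it has no non-Hermitian ground state when the Haldane mass is nonzero.

The hard step is to show that the continuous chiral symmetry of the lattice model is spontaneously broken. This
is well established numerically \cite{DHM,CL}, but to our knowledge it has not been proved. The closest
rigorous results are the following. Salmhofer and Seiler proved chiral symmetry breaking for staggered
fermions at infinite gauge coupling in four or more dimensions \cite{SS}. Taggi proved long-range order of
monomers in the dimer model in three or more dimensions \cite{Taggi} (see also Ref.~\cite{KTW}). The dimer model
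is the $U=\infty$ limit of the model studied here. In neither setting do single fermions propagate. Discrete
chiral symmetries have been treated with propagating fermions, in a Hamiltonian NJL model \cite{GK} and in
two-dimensional Gross-Neveu models \cite{FG}.

Like Refs.~\cite{SS,Taggi}, we combine an infrared bound \cite{FSS} with a nearest-neighbor sum rule, a device
also used in Ref.~\cite{KLS}. The usual infrared bound is too weak in three dimensions. This was recognized in
the corrected version of Ref.~\cite{Taggi}, where a sharper bound for dimers is derived by a transfer matrix
argument, and we claim no priority for that limit. Our bound comes from rotating the two-dimensional space
spanned by $1$ and $\chi\bar\chi$. It holds in the presence of the kinetic term and of the mass terms,
including the Haldane term, which is complex on the Euclidean lattice. These terms are controlled by
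chessboard estimates \cite{FILS}, without positivity of the fermion determinant.

Section~\ref{II} introduces the continuum and lattice models. The HF equation is solved in Sec.~\ref{III}, on
which the later sections do not depend. In Sec.~\ref{IV} we prove a lower bound on the chiral condensate of the
lattice model, and in Sec.~\ref{V} we construct the non-Hermitian states. Reflection positivity and one lattice
integral are treated in the Appendices.

\section{(2+1)-dimensional Thirring model in the continuum and on the lattice}\label{II}

\subsection{Continuum model and Hartree-Fock equation}

We write the $N$ four-component spinors as $2N$ two-component spinors $\psi$. The Euclidean Lagrangian is
\begin{equation}
L=\bar\psi(\tilde\gamma_\mu\partial_\mu+m_0)\psi+\frac{G}{2N}(\bar\psi\tilde\gamma_\mu\psi)^2 ,\label{L}
\end{equation}
where $\tilde\gamma_\mu$ are the Pauli matrices and $m_0$ is a Hermitian $2N\times2N$ matrix. At $m_0=0$ the
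symmetry group is $U(2N)$. The Haldane mass $\overline\Psi\tau\Psi$ corresponds to $m_0\propto1$ and preserves
this group. The Dirac mass corresponds to $m_0\propto{\rm diag}(1_N,-1_N)$.

The HF self-energy of a contact interaction does not depend on momentum. Hence the most general
Lorentz-invariant HF propagator is $(i\tilde\gamma_\mu p_\mu+M)^{-1}$, with $M$ an arbitrary complex
$2N\times2N$ matrix. We require it to be locally integrable in $p$, so that the HF equation makes sense. This
means that $M$ has no nonzero imaginary eigenvalue, and that $M^2=0$ on the generalized eigenspace $E_0$ of the
eigenvalue zero. Let $E_\pm$ be the sums of the generalized eigenspaces of eigenvalues $z$ with $\pm\re z>0$.
We put $|M|=\pm M$ on $E_\pm$ and $|M|=0$ on $E_0$.

The Hartree term vanishes, and the HF equation of Ref.~\cite{GKKZ} takes the matrix form
\begin{equation}
M=m_0+\frac{3G}{N}\,C,\qquad
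C=\int_{|p|<\Lambda}\frac{d^3p}{(2\pi)^3}\frac{M}{p^2+M^2}
=\frac{\Lambda M}{2\pi^2}-\frac{M|M|}{4\pi}+O(\Lambda^{-1}).
\end{equation}
We renormalize as in Ref.~\cite{GKKZ}, keeping fixed the number $g$ and the Hermitian matrix $B$ defined by
$N/(3G)=\Lambda/(2\pi^2)+g/(8\pi)$ and $m_0=3GB/(8\pi N)$. At $\Lambda\to\infty$ this gives
\begin{equation}
gM+2M|M|=B .\label{gap}
\end{equation}
The first-order effective potential \cite{CJT} is
$\Omega=-\int\frac{d^3p}{(2\pi)^3}\tr\ln(1+M^2/p^2)+2\tr[(M-m_0)C]-(3G/N)\tr C^2$. Up to $O(\Lambda^{-1})$,
its first term is $\tr[-\Lambda M^2/(2\pi^2)+|M|^3/(6\pi)]$, and the other two add up to
$(N/3G)\tr(M-m_0)^2$. Therefore
\begin{equation}
4\pi\Omega=\tr\Big(\frac g2M^2+\frac23|M|^3-BM\Big).\label{pot}
\end{equation}
For Hermitian $M$, related matrix potentials were studied in Ref.~\cite{KKV}.

\subsection{Lattice model and its symmetries}\label{IIB}

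Take a cubic torus with $V=L^3$ sites, where $L\ge4$ is even. Each site carries Grassmann variables
$\chi_x,\bar\chi_x$, antiperiodic in all directions. We use the notation
\begin{equation}
\sigma_x=\chi_x\bar\chi_x,\qquad \epsilon_x=(-1)^{x_1+x_2+x_3},\qquad
(T_\mu\chi)_x=\eta_\mu(x)\chi_{x+\hat\mu},\qquad K_\mu=\tfrac12(T_\mu+T_\mu^{-1}),
\end{equation}
with $\eta_1=1$, $\eta_2=(-1)^{x_1}$ and $\eta_3=(-1)^{x_1+x_2}$. The $T_\mu$ are real orthogonal matrices that
anticommute with each other. The action is
\begin{eqnarray}
S&=&\bar\chi D\chi-U\sum_{\av{xy}}\sigma_x\sigma_y-\sum_x(m+m_5\epsilon_x)\sigma_x ,\label{S}\\
D&=&\frac12\sum_\mu(T_\mu-T_\mu^{-1})+im_{0H}K_1K_2K_3 ,\label{D}
\end{eqnarray}
where $\av{xy}$ runs over the $3V$ links. We assume throughout that $U>0$ and $-1\le m_{0H}\le1$. The partition
function is $Z=\int e^{-S}$, with the normalization $\int\prod_x\sigma_x=1$.

At $m_{0H}=m=m_5=0$ this is the lattice Thirring model of Refs.~\cite{DHM,CL}. Its interaction is the square of
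the link current, since $-\sigma_x\sigma_y=\frac12(\bar\chi_x\chi_y+\bar\chi_y\chi_x)^2$. In the usual
spin-flavor interpretation \cite{GS,BB} the $T_\mu$ become the $\gamma$-matrices at low momentum. Then
$iK_1K_2K_3$ becomes $\pm\tau$, so that $m_{0H}$ is the bare Haldane mass. It gives all free fermions a gap,
because the eigenvalues of $D^\dagger D$ are $\sum_\mu\sin^2k_\mu+m_{0H}^2\prod_\mu\cos^2k_\mu$. The sign
$\epsilon$ anticommutes with every $T_\mu$ and plays the role of $\gamma^5$. We need three properties of the
action.

(i) {\it Lattice symmetries.} Include the boundary signs in the $\eta_\mu$. Their product around any plaquette,
and along any straight closed line, is then $-1$. These conditions fix the link signs up to a gauge
transformation $(\chi_x,\bar\chi_x)\to\pm(\chi_x,\bar\chi_x)$, which changes neither $\sigma_x$ nor the
measure. Moreover, $K_1K_2K_3=K_2K_3K_1$. So at $m_5=0$ all translations and all cyclic permutations of the
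axes are symmetries, up to a gauge transformation.

(ii) {\it Chiral symmetry.} Both $D$ and the interaction connect only sites of opposite parity. The
substitution
\begin{equation}
(\chi_x,\bar\chi_x)\to e^{-\theta\epsilon_x/2}(\chi_x,\bar\chi_x),\qquad \theta\in\mathbb C,\label{chi}
\end{equation}
therefore changes only the last term of Eq.~(\ref{S}), and its Jacobian is 1. Imaginary $\theta$ gives the
chiral $U(1)$ group. It follows that $Z$ depends on $m$ and $m_5$ only through $m^2-m_5^2$, and is a polynomial
in this variable.

(iii) {\it Hermiticity.} Regard $x_1$ as Euclidean time, and let $r$ be the reflection $x_1\to1-x_1$. Hermitian
conjugation is represented by the antilinear map $\Theta$ that reverses the order of factors and acts as
\cite{OS}
\begin{equation}
\Theta\chi_x=-\bar\chi_{rx},\qquad\Theta\bar\chi_x=-\chi_{rx},\qquad\mbox{so that}\quad
\Theta\sigma_x=\sigma_{rx}.\label{Th}
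\end{equation}
For real $m$ and $m_5=0$ the action is $\Theta$-invariant (see Appendix~\ref{A}). The term with real $m_5$
changes sign, i.e., it is anti-Hermitian.

A state is Hermitian if $\av{\Theta A}=\av{A}^*$ for all $A$. Following Bogoliubov's method of quasi-averages,
we call the model {\it spontaneously non-Hermitian} if this relation is violated in a state obtained by taking
first $L\to\infty$ and then sending the sources to zero.

\section{Non-Hermitian mass terms in the Hartree-Fock approach}\label{III}

\subsection{General solution of the gap equation}

The left side of Eq.~(\ref{gap}) commutes with $M$, so $M$ preserves each eigenspace of $B$. These spaces are
mutually orthogonal. Consider one of them, with eigenvalue $b$. Since the equation is odd in $(M,B)$, we may
take $b\ge0$. Put $z_b=(\sqrt{g^2+8b}-g)/4$.

On $E_+$ the equation reads $2M^2+gM-b=0$. One root of this quadratic is $z_b$ and the other is not positive,
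so $M=z_b$ there. On $E_-$ it reads $2M^2-gM+b=0$. For $b>0$, both roots have negative real part if $g<0$, and
neither does if $g\ge0$. For $b=0$ it gives $M=g/2$, which requires $g<0$. On $E_0$ the equation reads $gM=b$
with $M^2=0$, which requires $b=0$ and $gM=0$. Each step can be reversed. Hence a matrix is an admissible
solution on this eigenspace if and only if $P_b(M)=0$, where
\begin{equation}
P_b(z)=\begin{cases}
z-z_b, & b>0,\ g\ge0,\\
(z-z_b)(2z^2-gz+b), & b>0,\ g<0,\\
z, & b=0,\ g>0,\\
z^2, & b=0,\ g=0,\\
z(4z^2-g^2), & b=0,\ g<0.
\end{cases}\label{P}
\end{equation}

By a HF ground state we mean a solution that minimizes $\Omega$ among the solutions with real spectrum. Each
real eigenvalue $z$ contributes $gz^2/2+2|z|^3/3-bz$ to Eq.~(\ref{pot}). For $b>0$ this function has the single
global minimum $z_b$, which is a simple root of $P_b$. A ground state is thus a real multiple of the unit
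matrix on every eigenspace with $b\ne0$. On $\ker B$ the ground states are given by $M=0$ if $g>0$, and by
$M^2=g^2/4$ if $g\le0$. The last equation has non-Hermitian solutions exactly when the dimension is at least
two. We conclude that
\begin{equation}
\mbox{a non-Hermitian HF ground state exists}\quad\Longleftrightarrow\quad
g\le0\ \mbox{ and }\ \dim\ker B\ge2 .\label{crit}
\end{equation}
For invertible $B$, Eq.~(\ref{P}) shows that non-Hermitian solutions with real spectrum exist if and only if
$g<0$ and $B$ has a repeated eigenvalue with $8|b|\le g^2$. All of them lie strictly above the ground state.

\subsection{Comparison with the phases found earlier}

The ansatz of Ref.~\cite{GKKZ} is $M=m_H+X$, where $X$ combines the Dirac and the two chiral masses and
satisfies $X^2=\widetilde\Sigma^2$. Its six non-Hermitian families with $m_H=0$ and $\widetilde\Sigma=-g/2>0$
are contained in Eq.~(\ref{P}). Its other non-Hermitian families have $X\ne0$ and $\widetilde\Sigma=0$. For
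them the part of Eq.~(\ref{gap}) proportional to $X$ is
\begin{equation}
(g+4|m_H|)X=0 .
\end{equation}
The bracket equals $g$ for the gapless families at $g>0$. It equals $-g$ for the families with $m_H=-g/2$ at
$g<0$. It equals $\sqrt{g^2+8b}$ for the families with a bare Haldane mass, where $m_H=z_b$. It never vanishes,
so these configurations do not solve the HF equation. They minimize the potential on the boundary of the region
$\widetilde\Sigma^2\ge0$ without being stationary points.

In particular, by Eq.~(\ref{crit}), the HF approximation gives no non-Hermitian ground state at any nonzero
bare Haldane mass. We now show that the lattice theory does have one.

\section{Dynamical generation of the Hermitian condensate}\label{IV}

In this section $m_5=0$ and $m\ge0$. Our aim is a lower bound on
\begin{equation}
s_L(m)=\av{\sigma_x}=\frac{Z'(m)}{VZ(m)}
\end{equation}
that remains positive when $L\to\infty$ and then $m\to0$.

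\subsection{Consequences of reflection positivity}

Let $\xi_x$ denote either $\sigma_x$ for all $x$, or $i\epsilon_x\sigma_x$ for all $x$. In both cases
$\xi_x^2=0$, $\Theta\xi_x=\xi_{rx}$, and $\xi_x\xi_y=\sigma_x\sigma_y$ on each link. The link weight
$e^{U\sigma_x\sigma_y}=1+U\xi_x\xi_y$ is the scalar product of the vectors $(1,\sqrt U\xi_x)$ and
$(1,\sqrt U\xi_y)$. We rotate the vector at each site through a real angle $\alpha_x$,
\begin{equation}
v_x=\big(\cos\alpha_x-\sqrt U\xi_x\sin\alpha_x,\ \ \sin\alpha_x+\sqrt U\xi_x\cos\alpha_x\big).
\end{equation}
With $d_{xy}=\alpha_x-\alpha_y$, and using $\xi_x^2=0$, the new link weight is
\begin{equation}
v_x\cdot v_y=(1+U\sigma_x\sigma_y)\big[\cos d_{xy}+\sqrt U(\xi_y-\xi_x)\sin d_{xy}\big].\label{vv}
\end{equation}
Let $Z[\alpha]$ be the partition function with these weights. In Appendix~\ref{A} we prove that $Z\ge0$ and
\begin{equation}
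|Z[\alpha]|\le Z\qquad\mbox{for all }\alpha .\label{dom}
\end{equation}

As a first application, take $\xi=\sigma$, with $\alpha_x=0$ for even $x_1$ and $\alpha_x=\pi/2$ for odd $x_1$.
Every link in direction 1 then has the weight $\pm\sqrt U(\sigma_y-\sigma_x)$. The product of these weights
along a closed line is $\pm2U^{L/2}\prod\sigma_x$. These products use up all Grassmann variables, so
$|Z[\alpha]|=2^{L^2}U^{V/2}$, and
\begin{equation}
Z\ge U^{V/2}>0 .\label{Zlow}
\end{equation}

The second result of Appendix~\ref{A} is a chessboard estimate. If the monomial $O$ contains one field at each
of $n_1$ sites and both fields at each of $n_2$ other sites, then
\begin{equation}
|\av O|\le w^{n_1/2}Z^{-(n_1+n_2)/V}\le\Big(\frac wU\Big)^{n_1/2}U^{-n_2/2},\qquad
w=\Big(\frac32+\frac{m_{0H}^2}8\Big)^{1/2}.\label{chess}
\end{equation}
In particular, $|s_L|\le U^{-1/2}$, and $|\av{\bar\chi_x\chi_y}|\le w/U$ for $x\ne y$.

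\subsection{Sum rule and infrared bound}

Define the real number
\begin{equation}
p=\frac U{3V}\frac{\partial\ln Z}{\partial U}=\frac UV\sum_x\av{\sigma_x\sigma_{x+\hat\mu}} .\label{p}
\end{equation}
The last expression is the same for $\mu=1,2,3$ by property (i). Every term contributing to $Z$ contains
exactly $V$ fields $\bar\chi$. So $Z$ is multiplied by $t^V$ under $(D,m,U)\to(tD,tm,t^2U)$. Differentiating at
$t=1$, we obtain the sum rule
\begin{equation}
1=-\av{\bar\chi D\chi}/V+ms_L+6p .
\end{equation}
Each row of $D$ has six entries of modulus $1/2$ and eight of modulus $|m_{0H}|/8$. By Eq.~(\ref{chess}), the
first term on the right is at most $(3+|m_{0H}|)w/U\le\sqrt{26}/U<5.1/U$ in modulus. Hence
\begin{equation}
6p\ge1-\kappa,\qquad\kappa=\frac{5.1}U+\frac m{\sqrt U}.\label{plow}
\end{equation}

Next we use Eq.~(\ref{dom}) for small angles. The function $\re Z[t\alpha]/Z$ of real $t$ has a maximum at
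$t=0$. By Eq.~(\ref{vv}), the coefficient of $t^2$ in $Z[t\alpha]/Z$ is
\[
-\frac12\sum_{\av{xy}}d_{xy}^2+\frac U2\Big\langle\Big[\sum_{\av{xy}}d_{xy}(\xi_y-\xi_x)\Big]^2\Big\rangle
+U\sum_{\av{xy}}d_{xy}^2\av{\sigma_x\sigma_y}.
\]
Each link occurs only once in the product, so the diagonal terms of the square must be subtracted. This
produces the last sum, because $(\xi_y-\xi_x)^2=-2\sigma_x\sigma_y$. Therefore
\begin{equation}
U\re\Big\langle\Big[\sum_{\av{xy}}d_{xy}(\xi_y-\xi_x)\Big]^2\Big\rangle\le
\sum_{\av{xy}}d_{xy}^2\big(1-2U\re\av{\sigma_x\sigma_y}\big).\label{second}
\end{equation}

For momenta $k\in(2\pi/L)\mathbb Z_L^3$ we introduce
\begin{equation}
c(k)=\frac13\sum_\mu\cos k_\mu,\qquad
R(k)=\frac1V\sum_{x,y}\cos[k\cdot(x-y)]\re\av{\sigma_x\sigma_y},\qquad\Pi=(\pi,\pi,\pi).
\end{equation}
Take $\alpha_x=\cos(k\cdot x)$ and $\alpha_x=\sin(k\cdot x)$ in Eq.~(\ref{second}) and add the two
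inequalities. In both cases the sum in square brackets equals $-6(1-c)\sum_x\alpha_x\xi_x$. On a link in
direction $\mu$ the two values of $d_{xy}^2$ add up to $2(1-\cos k_\mu)$. So, by Eq.~(\ref{p}), the right sides
add up to $6V(1-c)(1-2p)$. The left sides add up to $36UV(1-c)^2R(k)$ if $\xi=\sigma$, and to
$-36UV(1-c)^2R(k+\Pi)$ if $\xi=i\epsilon\sigma$. Since $c(k+\Pi)=-c(k)$, we obtain the infrared bounds
\begin{equation}
6UR(k)\le\frac{1-2p}{1-c(k)}\quad(k\ne0),\qquad\qquad
-6UR(k)\le\frac{1-2p}{1+c(k)}\quad(k\ne\Pi).\label{IR}
\end{equation}
The usual bound has 1 in place of $1-2p$. At strong coupling our numerator is close to $2/3$.

\subsection{Lower bound on the condensate}

Fourier inversion of Eq.~(\ref{p}) gives $p=(U/V)\sum_kc(k)R(k)$. We separate the terms $k=0,\Pi$. In the rest
we use the first bound of Eq.~(\ref{IR}) where $c>0$ and the second where $c<0$. The result is
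\begin{equation}
6U\,\frac{R(0)-R(\Pi)}V\ge6p-(1-2p)I_L,\qquad
I_L=\frac1V\sum_{k\ne0,\Pi}\frac{|c(k)|}{1-|c(k)|}.\label{zero}
\end{equation}
In Appendix~\ref{B} we show that $1<I_L<1.35$ for all $L\ge L_0$, where $L_0$ is an absolute constant. (Since
$I_L>1$, the usual infrared bound would give nothing, even at $U=\infty$.) From now on $L\ge L_0$. The right
side of Eq.~(\ref{zero}) increases with $p$. By Eq.~(\ref{plow}) it is at least
\begin{equation}
1-\kappa-1.35\,\frac{2+\kappa}3=\frac{1-14.5\,\kappa}{10}.\label{num}
\end{equation}

The left side can be expressed through $Z(m)$. Indeed, $R(0)=Z''/(VZ)$ and
$R(\Pi)=\partial_{m_5}^2Z/(VZ)$ at $m_5=0$. Property (ii) gives the Ward identity
$\partial_{m_5}^2Z=-Z'/m$ there. Now fix $j>0$ and suppose that
\begin{equation}
\delta\equiv\frac1{60U}\Big(1-\frac{74}U-\frac{15j}{\sqrt U}\Big)>0 .\label{delta}
\end{equation}
For all $0<m\le j$, Eqs.~(\ref{zero}) and (\ref{num}) give the differential inequality
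\begin{equation}
\frac{Z''+Z'/m}{V^2Z}=s_L^2+\frac{s_L'}V+\frac{s_L}{mV}\ge\delta .\label{ric}
\end{equation}
It implies $(mZ')'>0$, and hence $s_L>0$ on this interval.

Compare $s_L$ with the function $y(m)=\sqrt\delta-1/(mV)$, which satisfies
\begin{equation}
y^2+\frac{y'}V+\frac y{mV}=\delta-\frac y{mV}.\label{y}
\end{equation}
For small $m$ we have $y<0<s_L$. If the two functions met in $(0,j]$, then at the first meeting point we would
have $y=s_L>0$ and $s_L'\le y'$. This contradicts Eqs.~(\ref{ric}) and (\ref{y}). We have proved that, under
the condition (\ref{delta}),
\begin{equation}
\sqrt\delta-\frac1{jV}\le s_L(j)\le\frac1{\sqrt U}.\label{cond}
\end{equation}
Thus the continuous chiral symmetry is spontaneously broken for all $U>74$ and $|m_{0H}|\le1$.

\section{Spontaneous non-Hermiticity in the massless and massive lattice model}\label{V}

\subsection{The cases of zero bare mass and of nonzero bare Haldane mass}

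Fix a real $\theta$ and switch on the source
\begin{equation}
m=j\cosh\theta,\qquad m_5=j\sinh\theta,\qquad j>0 .
\end{equation}
It is non-Hermitian for $\theta\ne0$ and vanishes as $j\to0$. Since $m+m_5\epsilon_x=je^{\theta\epsilon_x}$,
the substitution (\ref{chi}) turns it into the Hermitian source of Sec.~\ref{IV}. This is the lattice form of
the similarity transformation of Ref.~\cite{BJR}. Writing $\chi^\#$ for $\chi$ or $\bar\chi$, we have the exact
relations
\begin{equation}
Z_{j,\theta}=Z_{j,0},\qquad
\av{\chi^\#_{x^{(1)}}\cdots\chi^\#_{x^{(n)}}}_{j,\theta}
=\exp\Big(-\frac\theta2\sum_{i=1}^n\epsilon_{x^{(i)}}\Big)
\av{\chi^\#_{x^{(1)}}\cdots\chi^\#_{x^{(n)}}}_{j,0}.\label{rot}
\end{equation}

By Eq.~(\ref{chess}) each correlation function is bounded uniformly in $L$ and $j$. There are countably many of
them, so we can take $L\to\infty$ and then $j\to0$ along subsequences on which all of them converge. Let
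$\av{\,\cdot\,}_\theta$ be any state obtained in this way. Equations (\ref{cond}) and (\ref{rot}) give the main
result of the paper. {\it For every $U>74$, every $|m_{0H}|\le1$ and every real $\theta$,}
\begin{equation}
\av{\sigma_x}_\theta=s\,(\cosh\theta-\epsilon_x\sinh\theta),\label{main1}
\end{equation}
{\it where}
\begin{equation}
\frac1U\sqrt{\frac{U-74}{60}}\ \le\ s\ \le\ \frac1{\sqrt U}.\label{main2}
\end{equation}
For $\theta\ne0$ we get $\av{\Theta\sigma_x}_\theta-\av{\sigma_x}_\theta^*=2s\,\epsilon_x\sinh\theta\ne0$.
Hence the model is spontaneously non-Hermitian. In continuum language, the anti-Hermitian bilinear
$\overline\Psi\gamma^5\Psi$ has a real nonzero expectation value. The order of limits is essential: at finite
$L$ the polynomial $Z(j)$ is even and positive, so $s_L(j)\to0$ as $j\to0$.

These states have the three properties required of a non-Hermitian ground state in Ref.~\cite{GKKZ}.

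First, they solve the equations of motion of the Hermitian model. Each Schwinger-Dyson equation is a linear
relation between finitely many correlation functions, with coefficients continuous in $j$. So the limit state
satisfies all the exact Schwinger-Dyson equations of the action with $m=m_5=0$.

Second, they are degenerate with the Hermitian vacuum $\av{\,\cdot\,}_0$, because $Z_{j,\theta}$ does not depend
on $\theta$.

Third, their spectrum is real. The state $\av{\,\cdot\,}_0$ is reflection positive (Appendix~\ref{A}), has
bounded correlation functions, and is invariant under translations by two sites. The standard reconstruction
\cite{OS} gives it a self-adjoint nonnegative transfer matrix for these translations, and hence real energies.
The factor in Eq.~(\ref{rot}) does not change when any field is moved by two sites. The same real energies
therefore govern the time dependence of all correlation functions at $\theta\ne0$.

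\subsection{The case of nonzero bare Dirac mass}

Now let $m$ tend to a bare Dirac mass $m_{0D}>0$, while the real source $m_5$ tends to zero. For $|m_5|<m$ we
can use Eq.~(\ref{rot}) with $j=\sqrt{m^2-m_5^2}$ and $\sinh\theta=m_5/j$. Together with Eq.~(\ref{chess}) it
gives
\begin{equation}
\big|\av{\Theta\sigma_x}-\av{\sigma_x}^*\big|\le\frac{2|m_5|}{\sqrt{U(m^2-m_5^2)}}
\end{equation}
for every $L$ and every $U>0$. More generally, $\theta\to0$ in this limit. So the difference between any
correlation function and its Hermitian counterpart tends to zero, uniformly in the volume. With a bare Dirac
mass this source does not produce spontaneous non-Hermiticity at any coupling.

\section{Summary and conclusions}

We have proved that the staggered (2+1)-D Thirring model has non-Hermitian ground states with real spectrum at
finite coupling. They exist in the massless model and for every bare Haldane mass up to the lattice scale,
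while a bare Dirac mass removes them. This is the pattern proposed in Ref.~\cite{GKKZ}, now obtained without
any approximation. The proof also establishes the spontaneous breaking of continuous chiral symmetry in this
model, with the explicit bound (\ref{main2}).

We have also found all Lorentz-invariant solutions of the continuum HF equation, Eq.~(\ref{P}). They include a
non-Hermitian ground state only if $g\le0$ and at least two two-component fermions have zero bare mass. In the
massless HF theory at $g<0$ the chirally broken vacua are degenerate with the $U(2N)$-symmetric vacua
$M=\pm g/2$, so an arbitrarily small Haldane mass selects one of the latter. The strongly coupled lattice model
does not behave in this way.

The lattice result has the following limitations. It concerns one staggered field at fixed lattice spacing,
where the exact continuous symmetry is $U(1)\times U(1)$ instead of $U(4)$. It says nothing about a continuum
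limit, which may depend on the regularization \cite{Hands}. The sufficient condition $U>74$ is far from the
critical value $U_c\approx0.26$ measured at $m_{0H}=0$ \cite{CL}. Finally, the non-Hermitian states are
non-unitary chiral rotations of the Hermitian vacuum, so only chirally charged operators distinguish them from
it.

\appendix

\section{Reflection positivity and proof of Eqs.~(\ref{dom}) and (\ref{chess})}\label{A}

Let $m$ be real and $m_5=0$. We give each site a label $a_x=(\alpha_x,\ell_x)$, where $\alpha_x$ is an angle
and $\ell_x\in\{0,+,-,2\}$ selects an insertion. We put $O_x^0=1$ and $O_x^2=\sigma_x$. We also put
$(O_x^+,O_x^-)=(\chi_x,\bar\chi_x)$ on even sites and $(O_x^+,O_x^-)=(\bar\chi_x,\chi_x)$ on odd sites. Since
$r$ changes the parity of a site, $\Theta O_x^\ell=\pm O_{rx}^\ell$. Define
\begin{equation}
F(a)=\Big|\int e^{-\bar\chi(D+m)\chi}\prod_{\av{xy}}(v_x\cdot v_y)\prod_xO_x^{\ell_x}\Big| .
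\end{equation}
Cut the torus into equal halves by two parallel planes that bisect links. Let $a^+$ and $a^-$ be the two
mirror-symmetric labelings that agree with $a$ on one half and on the other, respectively.

\subsection{The reflection inequality}

We claim that
\begin{equation}
F(a)^2\le F(a^+)F(a^-).\label{CS}
\end{equation}
By property (i) of Sec.~\ref{IIB}, it is enough to treat the halves ${\cal H}_+=\{1\le x_1\le L/2\}$ and
${\cal H}_-=r{\cal H}_+$. We place the antiperiodic sign of direction 1 between the layers $L/2$ and $L/2+1$.

{\it Terms inside the halves.} We have $rT_1r=T_1^{-1}$ and $rT_{2,3}r=-T_{2,3}$. So $r$ reverses the sign of
the anti-Hermitian kinetic part of $D$ and preserves the Hermitian matrix $iK_1K_2K_3$. Thus $rDr=D^\dagger$,
which gives $\Theta(\bar\chi_xD_{xy}\chi_y)=\bar\chi_{ry}D_{ry,rx}\chi_{rx}$. The mass term and the link
weights are also mapped to their mirror images, because $\Theta\sigma_x=\sigma_{rx}$ and
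$\Theta\xi_x=\xi_{rx}$. The factors supported in a single half therefore combine into
$\pm\Theta(A(a^-))A(a^+)$. Here $A(a)$ is the product of all factors supported in ${\cal H}_+$.

{\it Hopping across the cuts.} The matrix $Q=iK_2K_3$ acts within a layer and is the same in all layers. It
satisfies $Q^\dagger=Q$, $Q^T=-Q$ and $\|Q\|\le1$. The part of $D$ that changes $x_1$ is
\begin{equation}
\tfrac12T_1P_+-\tfrac12T_1^{-1}P_-,\qquad P_\pm=1\pm m_{0H}Q,\qquad P_\pm^T=P_\mp .
\end{equation}
Both $P_+$ and $P_-$ are nonnegative because $|m_{0H}|\le1$. Let $\chi_{(n)}$ be the vector of fields in the
layer $x_1=n$. The cut between layers 0 and 1 contributes to $-\bar\chi D\chi$ the terms
\begin{equation}
-\tfrac12\bar\chi_{(0)}P_+\chi_{(1)}+\tfrac12\bar\chi_{(1)}P_-\chi_{(0)}
=\tfrac12(\Theta\chi_{(1)})P_+\chi_{(1)}+\tfrac12(\Theta\bar\chi_{(1)})P_+\bar\chi_{(1)} .\label{cut}
\end{equation}
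At the other cut the orientation is reversed and the antiperiodic sign is present. It contributes the right
side of Eq.~(\ref{cut}) with $P_-$ in place of $P_+$ and layer $L/2$ in place of layer 1. Taking square roots
of $P_\pm$, we write the sum of these terms as $\sum_i\Theta(\beta_i)\beta_i$, with $\beta_i$ linear in the
fields of ${\cal H}_+$. Its exponential is $\prod_i[1+\Theta(\beta_i)\beta_i]$.

{\it Link weights across the cuts.} A crossing link joins $x\in{\cal H}_+$ to $rx$. Its weight is
$\Theta(v_x(a^-))\cdot v_x(a^+)$.

Now let $A,A',Y,Y'$ be polynomials in the fields of ${\cal H}_+$, with $Y$ and $Y'$ both even or both odd. Then
$\Theta(Y)Y'$ commutes with everything, and
\begin{equation}
\Theta(A)A'\,\Theta(Y)Y'=\Theta(YA)\,Y'A',\qquad\int\Theta(A)A'=[A]^*[A'] ,
\end{equation}
where $[A]$ is the coefficient of $\prod_{x\in{\cal H}_+}\sigma_x$ in $A$. Multiplying out all crossing
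factors, we obtain a finite family of polynomials $A_J$ such that
\begin{equation}
F(a)=\Big|\sum_J[A_J(a^-)]^*[A_J(a^+)]\Big|,\qquad F(a^\pm)=\sum_J\big|[A_J(a^\pm)]\big|^2 .
\end{equation}
The Cauchy-Schwarz inequality gives Eq.~(\ref{CS}).

At $\alpha=0$ the same calculation shows that $\Theta S=S$, and that $\int e^{-S}\Theta(A)A\ge0$ for every
polynomial $A$ on ${\cal H}_+$. This is reflection positivity, and it includes $Z\ge0$. The calculation is
unchanged for any other plane $x_1=n+\frac12$, once the antiperiodic sign has been moved to the opposite cut.

\subsection{The chessboard estimate}

We use the maximum argument of Ref.~\cite{FILS}. For a constant labeling, $F$ does not depend on the angle;
call its value $F_\ell$. Choose any positive numbers $u_\ell$ with $u_\ell^V\ge F_\ell$. The ratio
$\Phi(a)=F(a)/\prod_xu_{\ell_x}$ also satisfies Eq.~(\ref{CS}), since its denominator satisfies it with
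equality.

The continuous function $\Phi$ attains its maximum on the compact set of labelings. Among the maximizers choose
one, $a$, with the smallest number $n(a)$ of links whose ends have different labels. Suppose that $n(a)>0$, and
cut through such a link. By Eq.~(\ref{CS}) both $a^+$ and $a^-$ are maximizers. But $n(a^+)+n(a^-)<2n(a)$,
which is a contradiction. So $a$ is constant and $\Phi\le1$, i.e., for every labeling
\begin{equation}
F(a)\le\prod_xu_{\ell_x}.\label{cb}
\end{equation}
Taking all $\ell_x=0$ and letting $u_0^V$ decrease to $F_0=Z$, we obtain Eq.~(\ref{dom}), and with it
Eq.~(\ref{Zlow}).

Next, $F_2=1$. For the constant labeling $+$, the insertions contain every $\chi$ on the even sites and every
$\bar\chi$ on the odd sites. They annihilate all $\sigma_x$ and one of the two off-diagonal blocks of
$\bar\chi D\chi$. What remains is the determinant of the other block. This is a $V/2\times V/2$ matrix whose
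rows have Euclidean length $(6/4+8m_{0H}^2/64)^{1/2}=w$. Hadamard's inequality gives $F_+\le w^{V/2}$, and
likewise $F_-\le w^{V/2}$. Equation (\ref{chess}) now follows from Eq.~(\ref{cb}) with $\alpha=0$,
$u_0=Z^{1/V}$, $u_\pm=\sqrt w$ and $u_2=1$.

\section{Estimate of the lattice integral}\label{B}

The summand of $I_L$ is continuous except for inverse-square singularities at $k=0$ and $k=\Pi$. Balls of
radius $\rho$ around these points contribute $O(\rho)$, uniformly in $L$. Therefore $I_L$ converges to
\begin{equation}
I=\int_k\frac{|c|}{1-|c|}=\int_k|c|+\int_k\frac{c^2}{1-c^2}+\int_k\frac{|c|^3}{1-c^2},\qquad
\int_k\equiv\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}.
\end{equation}
We use $\int_kc^2=1/6$ and Watson's integral $W=\int_k(1-c)^{-1}=1.516386\ldots$ \cite{Watson}. The shift
$k\to k+\Pi$ shows that $\int_k(1-c^2)^{-1}=W$. Hence
\begin{equation}
\int_k\frac{c^2}{1-c^2}=W-1,\qquad\int_k\frac{c^4}{1-c^2}=W-\frac76 .
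\end{equation}
Applying the Cauchy-Schwarz inequality to the first and third terms of $I$ (a similar estimate appears in
Ref.~\cite{Taggi}), we find
\begin{equation}
I\le\frac1{\sqrt6}+(W-1)+\sqrt{(W-1)\Big(W-\frac76\Big)}<0.4083+0.5164+0.4250<1.35 .
\end{equation}
On the other hand, $|c|/(1-|c|)\ge2c^2/(1-c^2)$, so that $I\ge2(W-1)>1$. Both strict inequalities hold for
$I_L$ when $L$ is large enough.

\end{document}
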